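\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\CB}{\mathscr{CB}}
\newcommand{\luc}{\mathscr{LUC}}
\newcommand{\wap}{\mathscr{WAP}}
\newcommand{\ap}{\mathscr{AP}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Large squares and quotients of function spaces]
{Large squares in $E$-sets and quotients of function spaces on a locally compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Filali and Galindo on isometric copies of $\ell_\infty(\kappa)$ in quotients of function algebras on a locally compact group $G$, and of their general criterion in terms of interpolation sets. No structure theory, semigroup compactification or theorem on Sidon sets is needed. Writing $\kappa(X)$ for the number of compact sets needed to cover $X$, we obtain a linear isometric copy of $\ell_\infty(\kappa)$ in:
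\begin{itemize}
\item[--] $\wap(G)/\B(G)$, $\wap_0(G)/\B_0(G)$, $\wap_0(G)/C_0(G)$ and $\wap(G)/(\ap(G)\oplus C_0(G))$, with $\kappa=\kappa(X)$, whenever $X$ is an $E$-set in $G$ or in a quotient of $G$;
\item[--] in particular, the same four spaces with $\kappa=\kappa(G)$ if $G$ is a non-compact $IN$-group or nilpotent group, and with $\kappa=\kappa(Z(G))$ if the centre $Z(G)$ is not compact;
\item[--] $\CB(G)/\luc(G)$, with $\kappa=\kappa(G)$, if $G$ is neither compact nor discrete.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A non-compact locally compact group $G$ carries a chain of $C^*$-algebras of bounded continuous functions,
\begin{equation}\label{chain}
\ap(G)\oplus C_0(G)\subseteq\B(G)\subseteq\wap(G)\subseteq\luc(G)\subseteq\CB(G),
\end{equation}
whose definitions are recalled below; see \cite{BJM} and \cite[page 143]{chou82}. One way of measuring the gap between two of them is to embed $\ell_\infty(\kappa)$ isometrically in their quotient, for a cardinal $\kappa$ as large as possible. The relevant cardinal is the \emph{compact covering number}: for $X\subseteq G$, we denote by $\kappa(X)$ the least number of compact subsets of $G$ whose union contains $X$.

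\medskip

{\sc Comparing $\wap(G)$ with smaller algebras.}
That $\B(G)\ne\wap(G)$ for every non-compact Abelian $G$ is due to Rudin \cite{ru} and Ramirez \cite{ra}. Chou embedded $\ell_\infty$ in $\wap(G)/\B(G)$ for non-compact $IN$-groups and nilpotent groups \cite{chou82}, and in $\wap_0(G)/C_0(G)$ for $E$-groups \cite{chou75}. Some hypothesis is needed, since $\B(G)=\wap(G)$ for $SL(2,\mathbb R)$ and for the Euclidean motion groups. A recent account is in \cite[Section 2]{chou24}.

The main result of Filali and Galindo \cite[Theorems 5.6 and 5.7]{FG} is that $\wap(G)/\B(G)$ contains a linear isometric copy of $\ell_\infty(\kappa(G))$ whenever $G$ is a non-compact $IN$-group or nilpotent group. They also embed $\ell_\infty(\kappa(Z(G)))$ in this quotient when the centre is not compact \cite[Theorem 5.4]{FG}, and $\ell_\infty(\kappa(X))$ in $\wap_0(G)/C_0(G)$ when $X$ is an $E$-set \cite[Theorem 4.1]{FG}.

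We follow the strategy of Chou and of Filali and Galindo, which is to build a set that contains large squares and has little overlap with its translates. In \cite{FG} this is done with a transfinite version of Neumann's covering lemma \cite{neum} and a long analysis of words and conjugacy classes. The result is then carried to locally compact groups by structure theorems and by lemmas that transfer the quotient norm from subgroups and quotient groups.

Our simplification rests on Lemma \ref{conj}, a pigeonhole argument that takes the place of the covering lemma and of the conjugacy classes. It works directly in any $E$-set, so structure theory is not needed. The distance to $\B(G)$ is then read off from a Fourier matrix. This computation is unaffected by passing to a quotient group, so the transfer lemmas are not needed either.

The outcome is a single statement, Theorem \ref{main}, which contains all the results of \cite{FG} just quoted. It also shows that $\B(G)\neq\wap(G)$ for every $E$-group, which we have not found in the literature. In addition, it makes isometric the isomorphic embedding in $\wap(G)/(\ap(G)\oplus C_0(G))$ of \cite[Corollary 4.2]{FG}.

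\medskip

{\sc Comparing $\CB(G)$ with $\luc(G)$.}
These algebras differ unless $G$ is compact or discrete \cite{BB}. When they differ, their quotient is non-separable \cite{Dz}, contains $\ell_\infty$ \cite{BoF}, and even contains $\ell_\infty(\kappa(G))$ \cite[Theorem 6.2]{FG}. We prove the last statement with the same idea as \cite{FG}, but without using the existence of convergent sequences in compact groups.

\medskip

{\sc Outline.}
Section 2 contains a short proof of the general criterion \cite[Theorem 2.11 and Corollary 2.12]{FG}, under weaker hypotheses. The later sections do not depend on it, since the embeddings can be written down explicitly. The squares are constructed in Section 3, and the main theorem is proved in Section 4. Section 5 treats $\CB(G)/\luc(G)$.

\subsection{The function algebras}
We write $\CB(G)$ for the bounded continuous complex functions on $G$, and $C_0(G)$ for those vanishing at infinity. A function $f\in\CB(G)$ is in $\luc(G)$ if $\sup_x|f(gx)-f(x)|\to0$ as $g\to e$. It is in $\ap(G)$, respectively $\wap(G)$, if its left translates form a relatively norm compact, respectively relatively weakly compact, set. The algebra $B(G)$ consists of the coefficients $x\mapsto\langle\pi(x)\xi,\xi'\rangle$ of continuous unitary representations, and $\B(G)$ is its uniform closure.

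We use two classical facts about $\wap(G)$; see \cite{BJM,Bu}. The first is Grothendieck's criterion \cite{gro}: a function $f\in\CB(G)$ is in $\wap(G)$ if and only if
\[
\lim_i\lim_jf(x_iy_j)=\lim_j\lim_if(x_iy_j)
\]
for all sequences $(x_i)$, $(y_j)$ in $G$ for which all the limits exist. The second is that $\wap(G)$ has a unique invariant mean $m_G$, which vanishes on $C_0(G)$ if $G$ is not compact. We put
\[
\wap_0(G)=\{f\in\wap(G):m_G(|f|)=0\},\qquad\B_0(G)=\B(G)\cap\wap_0(G).
\]

\subsection{Notation and terminology}
Groups are Hausdorff, with identity $e$, and $\N=\{1,2,\dots\}$. Norms of functions are supremum norms, and $\|f\|_T=\sup_T|f|$. An \emph{$n$-square} is a set $\{a_jb_k:1\le j,k\le n\}$ with exactly $n^2$ elements.

An \emph{$IN$-group} is a locally compact group with a compact neighbourhood of $e$ that is invariant under conjugation. Following \cite{chou75}, a subset $X$ of a locally compact group is an \emph{$E$-set} if it is not relatively compact and $\bigcap_{x\in X\cup X^{-1}}x^{-1}Ux$ is a neighbourhood of $e$ whenever $U$ is. A group that contains an $E$-set is an \emph{$E$-group}.

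If $X$ is an $E$-set, then $\kappa(X)$ is infinite, and $X\cup X^{-1}\cup\{e\}$ is an $E$-set with the same covering number. Applying the definition $k$ times shows that $X^k$ is an $E$-set too.

\section{Quotients from interpolation sets}

The following notions are taken from \cite{FGadv}.

\begin{definition}\label{def}
Let $G$ be a topological group and $\A\subseteq\ell_\infty(G)$. A set $T\subseteq G$ is an \emph{$\A$-interpolation set} if the restriction map $\A\to\ell_\infty(T)$ is onto. It is \emph{approximable} if, moreover, each neighbourhood $U$ of $e$ contains open neighbourhoods $V_1,V_2$ of $e$, with $\overline{V_1}\subseteq V_2$, such that for every $T'\subseteq T$ some function in $\A$ equals $1$ on $V_1T'$ and $0$ off $V_2T'$.
\end{definition}

The next theorem contains \cite[Theorem 2.11 and Corollary 2.12]{FG}. It requires neither local compactness, nor admissibility, nor uniform continuity. The embedding is the one used in \cite{chou82,FG}. The proof is shorter because it is enough to check membership in $\A_2$ on characteristic functions.

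\begin{theorem}\label{criterion}
Let $G$ be a topological group, $U$ a neighbourhood of $e$, and $\A_1\subseteq\A_2$ two $C^*$-subalgebras of $\ell_\infty(G)$ containing the constants. Let $(T_\eta)_{\eta<\kappa}$ be subsets of $G$ such that
\begin{enumerate}
\item the sets $UT_\eta$ are pairwise disjoint,
\item no $T_\eta$ is an $\A_1$-interpolation set,
\item $T=\bigcup_\eta T_\eta$ is an approximable $\A_2$-interpolation set.
\end{enumerate}
Then $\A_2/\A_1$ contains a linear isometric copy of $\ell_\infty(\kappa)$.
\end{theorem}

\begin{proof}
For $\delta>0$ and $z\in\C$ put $\chi_\delta(z)=\max(-1,\min(1,\operatorname{Re}z/\delta))$. Both algebras are stable under composition with $\chi_\delta$.

For each $\eta$ there is $\sigma_\eta\colon T_\eta\to\{\pm1\}$ with $\|\sigma_\eta-\phi\|_{T_\eta}\ge1$ for all $\phi\in\A_1$. Indeed, if $\sigma$ is $\{\pm1\}$-valued and $\|\sigma-\phi\|_{T_\eta}\le1-\delta$, then $\chi_\delta\circ\phi=\sigma$ on $T_\eta$. So, if there were no such $\sigma_\eta$, the range of the restriction map $\A_1\to\ell_\infty(T_\eta)$ would contain every $\{\pm1\}$-valued function. These functions span a dense subspace, and a $*$-homomorphism of $C^*$-algebras has closed range. This would contradict (ii).

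Let $V_1,V_2$ correspond to $U$ as in Definition \ref{def}. The same definition, with $V_1$ in place of $U$, gives $h\in\A_2$ equal to $1$ on $T$ and to $0$ off $V_1T$. Take $g\in\A_2$ extending all the $\sigma_\eta$, and put $f=\chi_1\circ(gh)$. Then $f\in\A_2$, $\|f\|\le1$, $f=\sigma_\eta$ on $T_\eta$, and $f=0$ off $V_1T$.

For $c\in\ell_\infty(\kappa)$, let $f_c$ be $c_\eta f$ on each $UT_\eta$ and $0$ elsewhere. The map $c\mapsto f_c$ is a linear contraction into $\ell_\infty(G)$. If $c$ is the characteristic function of $I\subseteq\kappa$, put $T'=\bigcup_{\eta\in I}T_\eta$ and take $h'\in\A_2$ equal to $1$ on $V_1T'$ and to $0$ off $V_2T'$. By (i), $f_c=fh'\in\A_2$. Characteristic functions span a dense subspace of $\ell_\infty(\kappa)$, so $f_c\in\A_2$ for every $c$. Finally,
\[
\|f_c-\phi\|\ge\|c_\eta\sigma_\eta-\phi\|_{T_\eta}\ge|c_\eta|\qquad(\phi\in\A_1,\ \eta<\kappa),
\]
so $c\mapsto f_c+\A_1$ is an isometry.
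\end{proof}

\section{Large squares in $E$-sets}

In this section $G$ is a locally compact group, $U$ is a compact symmetric neighbourhood of $e$, and $X$ is a symmetric $E$-set containing $e$.

For the first two lemmas we also fix an infinite regular cardinal $\mu\le\kappa(X)$. We call $S\subseteq G$ \emph{small} if $\kappa(S)<\mu$, and \emph{large} otherwise. Thus $X$ is large. Subsets, inverses and finite products of small sets are small, and so are unions of fewer than $\mu$ small sets. A small set can be covered by fewer than $\mu$ right translates of any neighbourhood of $e$.

We want a square whose quotients $st^{-1}$ and $s^{-1}t$ avoid a given small set. If we choose the $a_j$ first and then the $b_k$, each condition excludes only a small set of choices, except for the conditions on the conjugates $b_k^{-1}a_i^{-1}a_jb_k$. These are handled by the next lemma, whose proof is in the spirit of the $\Delta$-system lemma.

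\begin{lemma}\label{conj}
Let $S$ be small and let $D$ be a finite set with $UD\cap S=\emptyset$. Then the set $\{b\in X^2:b^{-1}Db\cap S=\emptyset\}$ is large.
\end{lemma}

\begin{proof}
Choose a neighbourhood $W$ of $e$ with $z^{-1}WW^{-1}z\subseteq U$ for all $z\in X$. Say that $d\in D$ is \emph{steady} on a set $Y\subseteq X$ if $\{ydy^{-1}:y\in Y\}$ lies in a single right translate of $W$. Choose a large $Y\subseteq X$ on which as many elements of $D$ as possible are steady, and fix $z\in Y$. For $y\in Y$ and $b=y^{-1}z$ we have
\[
b^{-1}db=z^{-1}(ydy^{-1})z.
\]

If $d$ is steady on $Y$, then $ydy^{-1}\in WW^{-1}zdz^{-1}$. So $b^{-1}db\in Ud$, which misses $S$.

If $d$ is not steady on $Y$, then $\{y\in Y:ydy^{-1}\in Wg\}$ is small for every $g\in G$, for otherwise this set would be a better choice than $Y$. Since fewer than $\mu$ translates $Wg$ cover $zSz^{-1}$, we have $b^{-1}db\in S$ only for a small set of $y\in Y$.

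Discard these finitely many small sets. The remaining elements $y$ form a large set, and hence so do the elements $b=y^{-1}z$.
\end{proof}

\begin{lemma}\label{square}
Let $S$ be a small symmetric set containing $e$, and let $n\in\N$. There is an $n$-square $F\subseteq X^3\setminus S$ such that $st^{-1}\notin S$ and $t^{-1}s\notin S$ for all distinct $s,t\in F$.
\end{lemma}

\begin{proof}
Put $S'=USU$. Choose $a_1,\dots,a_n\in X$ in turn, with $a_j$ outside the small set $\bigcup_{i<j}(a_iS'\cup S'a_i)$. As $S'$ is symmetric, $a_i^{-1}a_j$ and $a_ja_i^{-1}$ lie outside $S'$ whenever $i\ne j$. Put $A=\{a_1,\dots,a_n\}$ and $D=\{a_i^{-1}a_j:i\ne j\}$, so that $UD\cap S=\emptyset$.

By Lemma \ref{conj}, we can choose $b_1,\dots,b_n\in X^2$ in turn so that $b_k^{-1}Db_k\cap S=\emptyset$ and $b_k$ lies outside the small set
\[
A^{-1}S\cup\bigcup_{l<k}\bigl(A^{-1}SAb_l\cup A^{-1}Ab_lS\bigr).
\]
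No product $a_jb_k$ is in $S$. Let $s=a_jb_k$ and $t=a_ib_l$ with $(j,k)\ne(i,l)$. By symmetry we may assume that $l\le k$. If $l<k$, the choice of $b_k$ gives $st^{-1},t^{-1}s\notin S$. If $l=k$, then $st^{-1}=a_ja_i^{-1}$ and $t^{-1}s\in b_k^{-1}Db_k$, and again neither is in $S$. Since $e\in S$, the $n^2$ products are distinct, and they form the required square.
\end{proof}

The squares are now assembled by the recursion used for single points in \cite{F}.

\begin{lemma}\label{thin}
Let $\kappa=\kappa(X)$. There are pairwise disjoint sets $F_{\eta,n}\subseteq X^3$ $(\eta<\kappa,\ n\in\N)$ such that $F_{\eta,n}$ is an $n$-square and the union $T$ of all these sets has the following properties.
\begin{enumerate}
\item $st^{-1}\notin U$ for all distinct $s,t\in T$.
\item For each compact $K\subseteq G$ there is a compact set that contains all distinct $s,t\in T$ with $st^{-1}\in K$ or $t^{-1}s\in K$.
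\end{enumerate}
\end{lemma}

\begin{proof}
List $\kappa\times\N$ as $(\eta_\alpha,n_\alpha)_{\alpha<\kappa}$, and write $F_\alpha$ for $F_{\eta_\alpha,n_\alpha}$. Given the $F_\beta$ with $\beta<\alpha$, put
\[
P_\alpha=\{e\}\cup\bigcup_{\beta<\alpha}(F_\beta\cup F_\beta^{-1}),\qquad S_\alpha=(U\cup P_\alpha)^4.
\]
The set $S_\alpha$ is small for the regular cardinal $\mu=\max(\omega,|\alpha|^+)\le\kappa$. Let $F_\alpha$ be the $n_\alpha$-square that Lemma \ref{square} gives for $S_\alpha$. It is disjoint from the earlier squares.

Let $\Delta_\alpha$ be the set of all $st^{-1}$ and $t^{-1}s$, where $s\ne t$ belong to $\bigcup_{\beta\le\alpha}F_\beta$ and at least one of them belongs to $F_\alpha$. Then
\begin{equation}\label{sep}
\Delta_\alpha\cap UP_\alpha^2=\emptyset.
\end{equation}
Indeed, when both points are in $F_\alpha$, this holds because $UP_\alpha^2\subseteq S_\alpha$. Otherwise the quotient has the form $r^{\pm1}p$ or $pr^{\pm1}$, with $r\in F_\alpha$ and $p\in P_\alpha$. If it were in $UP_\alpha^2$, then $r$ would be in $S_\alpha$, which is not the case.

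Property (i) is immediate from \eqref{sep}. For (ii), we may assume that $K$ is symmetric and contains $e$. If $\beta<\alpha$, then $\Delta_\beta\subseteq P_\alpha^2$, so $\Delta_\alpha\cap U\Delta_\beta=\emptyset$. Among infinitely many points of $K$ there are two, $x$ and $y$, with $xy^{-1}\in U$. Hence $K$ meets only finitely many of the sets $\Delta_\alpha$. Let $F$ be the union of the corresponding squares $F_\alpha$, a finite set. If $s,t$ are as in (ii), then one of them is in $F$, so both are in the compact set $KF\cup FK$.
\end{proof}

\section{The quotients of $\wap(G)$ and $\wap_0(G)$}

We begin with two lemmas that are essentially known, and include their proofs. The first is the usual way of obtaining weakly almost periodic functions from $t$-sets; see \cite{chou75,BaF} and \cite[Section 4]{FGadv}.

\begin{lemma}\label{extend}
Let $T$ be as in Lemma \ref{thin}. There is a linear isometry $v\mapsto f_v$ of $\ell_\infty(T)$ into $\wap_0(G)$ such that $f_v=v$ on $T$.
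\end{lemma}

\begin{proof}
Since $X^3$ is an $E$-set, there is a compact symmetric neighbourhood $W$ of $e$ with $W^2\subseteq U$ and $Wt\subseteq tU$ for all $t\in T$. The sets $Wt$ are pairwise disjoint by Lemma \ref{thin}(i). Take a continuous $\psi\colon G\to[0,1]$ with $\psi(e)=1$ and $\psi=0$ off $W$, and put
\[
f(x)=f_v(x)=\sum_{t\in T}v(t)\psi(xt^{-1}).
\]
At each point at most one term is non-zero. So $f=v$ on $T$, $\|f\|=\|v\|$, and
\begin{align*}
|f(gx)-f(x)|&\le2\|v\|\sup_{y\in G}|\psi(gy)-\psi(y)|,\\
|f(xg)-f(x)|&\le2\|v\|\sup_{y\in G,\ t\in T}|\psi(y\,tgt^{-1})-\psi(y)|.
\end{align*}
Both bounds tend to $0$ as $g\to e$, the second because $T$ lies in an $E$-set. Thus $f$ is uniformly continuous on both sides.

The function $f$ vanishes off $M=WT$, and
\begin{equation}\label{tset}
M\cap g^{-1}M\ \text{ and }\ M\cap Mg^{-1}\ \text{ are relatively compact for }g\notin U^2.
\end{equation}
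Indeed, let $x\in Wt$ with $t\in T$. If $gx\in Ws$ with $s\in T$, then $st^{-1}\in UgU$. If $xg\in Ws$, then $x\in tU$ and $xg\in sU$, so $t^{-1}s\in UgU$. In both cases $s\ne t$, since $e\notin UgU$. By Lemma \ref{thin}(ii), $t$ lies in a compact set depending only on $g$. This proves \eqref{tset}.

Now suppose that both iterated limits of $f(x_iy_j)$ exist. If $(x_i)$ clusters at some $x\in G$, then along a subnet $f(x_iy)\to f(xy)$ uniformly in $y$, so the two limits agree. The same holds if $(y_j)$ has a cluster point. Otherwise both sequences eventually leave every compact set, and we claim that both limits are $0$. If $\lim_i\lim_jf(x_iy_j)\ne0$, there are indices $i,i'$ such that $g=x_{i'}x_i^{-1}\notin U^2$ and the inner limits at $i$ and $i'$ are non-zero. Then $x_iy_j\in M\cap g^{-1}M$ for all large $j$, contrary to \eqref{tset}. The other limit is treated in the same way, using $M\cap Mg^{-1}$. Hence $f\in\wap(G)$.

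Finally, given $n$, choose $g_1,\dots,g_n\in G$ with $g_ig_j^{-1}\notin U^2$ for $i\ne j$. By \eqref{tset}, $\sum_i|f(g_ix)|\le\|v\|$ for all $x$ outside a compact set. Therefore $n\,m_G(|f|)\le\|v\|$ for every $n$, and $f\in\wap_0(G)$.
\end{proof}

The second lemma is the classical estimate for the Fourier matrix, of the kind used by Littlewood \cite{lit}. It expresses in quantitative form the fact that Sidon sets do not contain large squares \cite[Proposition 3.4]{chou82}. We write $\zeta_n=\exp(2\pi i/n)$.

\begin{lemma}\label{fourier}
For each $\phi\in B(G)$ there is a constant $C$ such that
\[
\Bigl|\sum_{j,k=1}^n\zeta_n^{-jk}\phi(x_jy_k)\Bigr|\le Cn^{3/2}
\]
for all $n\in\N$ and all $x_1,\dots,x_n,y_1,\dots,y_n\in G$.
\end{lemma}

\begin{proof}
Write $\phi(x)=\langle\pi(x)\xi,\xi'\rangle$ and put $\xi_j=\sum_k\zeta_n^{-jk}\pi(y_k)\xi$. The columns of $(\zeta_n^{-jk})$ are orthogonal, so $\sum_j\|\xi_j\|^2=n^2\|\xi\|^2$. The sum to be estimated is $\sum_j\langle\pi(x_j)\xi_j,\xi'\rangle$. By the Cauchy--Schwarz inequality its modulus is at most $n^{3/2}\|\xi\|\|\xi'\|$.
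\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $G$ be a locally compact group and $N$ a closed normal subgroup, possibly trivial. Suppose that $G/N$ contains an $E$-set $X$, and put $\kappa=\kappa(X)$. Then there is a linear map $J\colon\ell_\infty(\kappa)\to\wap_0(G)$ such that
\[
\|Jc\|=\operatorname{dist}(Jc,\B(G))=\|c\|\qquad(c\in\ell_\infty(\kappa)).
\]
Consequently, each of the spaces
\begin{equation}\label{four}
\frac{\wap(G)}{\B(G)},\qquad\frac{\wap_0(G)}{\B_0(G)},\qquad\frac{\wap_0(G)}{C_0(G)},\qquad\frac{\wap(G)}{\ap(G)\oplus C_0(G)}
\end{equation}
contains a linear isometric copy of $\ell_\infty(\kappa)$.
\end{theorem}

\begin{proof}
We may assume that $X$ is symmetric and contains the identity. Apply Lemmas \ref{thin} and \ref{extend} to the group $G/N$, and fix a presentation $\{a_jb_k\}$ of each square $F_{\eta,n}$. For $c\in\ell_\infty(\kappa)$, define $v\in\ell_\infty(T)$ by
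\[
v(a_jb_k)=c_\eta\zeta_n^{jk}\quad\text{on }F_{\eta,n}.
\]
Put $Jc=f_v\circ q$, where $q\colon G\to G/N$ is the quotient map. Then $J$ is linear and $\|Jc\|=\|c\|$. Composition with $q$ maps $\wap(G/N)$ into $\wap(G)$ by Grothendieck's criterion. Moreover, $f\mapsto m_G(f\circ q)$ is an invariant mean on $\wap(G/N)$, so it equals $m_{G/N}$. Hence $Jc\in\wap_0(G)$.

Let $\phi\in B(G)$, $\eta<\kappa$ and $n\in\N$. Lift the elements $a_j,b_k$ of the presentation of $F_{\eta,n}$ to elements $x_j,y_k$ of $G$. By Lemma \ref{fourier},
\[
n^2|c_\eta|=\Bigl|\sum_{j,k=1}^n\zeta_n^{-jk}(Jc)(x_jy_k)\Bigr|\le n^2\|Jc-\phi\|+Cn^{3/2}.
\]
Dividing by $n^2$ and letting $n\to\infty$ gives $\|Jc-\phi\|\ge|c_\eta|$. As $B(G)$ is dense in $\B(G)$, the distance from $Jc$ to $\B(G)$ is $\|c\|$.

Every numerator in \eqref{four} contains $\wap_0(G)$, and every denominator is contained in $\B(G)$ by \eqref{chain}. So $J$ induces an isometry into each of the four quotients.
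\end{proof}

\begin{corollary}\label{classes}
Let $G$ be a non-compact locally compact group. Each space in \eqref{four} contains a linear isometric copy of $\ell_\infty(\kappa)$ in each of the following cases:
\begin{enumerate}
\item the centre $Z(G)$ is not compact, and $\kappa=\kappa(Z(G))$;
\item $G$ is nilpotent, and $\kappa=\kappa(G)$;
\item $G$ is an $IN$-group, and $\kappa=\kappa(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we exhibit a quotient of $G$ that contains an $E$-set with covering number $\kappa$. Note that for a closed normal subgroup $N$ of a locally compact group $H$,
\begin{equation}\label{kappa}
\max\bigl(\kappa(N),\kappa(H/N)\bigr)\le\kappa(H)\le\kappa(N)\,\kappa(H/N),
\end{equation}
because every compact subset of $H/N$ is the image of a compact subset of $H$.

(i) A non-compact centre is an $E$-set.

(ii) Let $\{e\}=Z_0\subseteq\dots\subseteq Z_r=G$ be the upper central series, whose terms are closed normal subgroups. Since $\kappa(G)$ is infinite, \eqref{kappa} shows that $\kappa(Z_{i+1}/Z_i)=\kappa(G)$ for some $i$. This factor is the centre of $G/Z_i$, and so it is an $E$-set in $G/Z_i$.

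(iii) By a theorem of Iwasawa \cite{iwa}, $G$ has a compact normal subgroup $N$ such that $G/N$ has a base of invariant neighbourhoods of the identity. Then $\kappa(G/N)=\kappa(G)$ by \eqref{kappa}, and $G/N$ is an $E$-set in itself.

For completeness we recall a proof of Iwasawa's theorem. Let $V$ be a compact invariant neighbourhood of $e$, and let $\lambda$ be a left Haar measure. Inner automorphisms preserve $V$, and therefore preserve $\lambda$. So $\rho(x)=\lambda(xV\mathbin{\triangle}V)$ is invariant under conjugation. It is also continuous, symmetric and subadditive, and it equals $2\lambda(V)$ off $VV^{-1}$. Thus $N=\rho^{-1}(0)$ is a compact normal subgroup. The sets $\{\rho\le r\}$, for $0<r<2\lambda(V)$, are nested compact invariant neighbourhoods of $e$ with intersection $N$. Every open set containing $N$ therefore contains one of them, and their images form the required base.
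\end{proof}

\begin{remark}
The first quotient in Corollary \ref{classes} gives Theorems 5.4, 5.7 and 5.6 of \cite{FG}, in that order, and the second and fourth give its Corollary 5.8. Taking $N=\{e\}$ in Theorem \ref{main} gives the results on quotients in Section 4 of \cite{FG}.
\end{remark}

\section{The quotient $\CB(G)/\luc(G)$}

Here the squares are replaced by pairs of nearby points.

\begin{theorem}[{\cite[Theorem 6.2]{FG}}]
For a locally compact group $G$, the space $\ell_\infty(\kappa(G))$ embeds linearly and isometrically in $\CB(G)/\luc(G)$ exactly when $G$ is neither compact nor discrete.
\end{theorem}

\begin{proof}
The quotient is zero if $G$ is compact or discrete. Suppose that $G$ is neither, put $\kappa=\kappa(G)$, and let $U$ be a compact symmetric neighbourhood of $e$. Let $Y\subseteq G$ be maximal subject to $y'y^{-1}\notin U^4$ for distinct $y,y'\in Y$. Then $G=U^4Y$, so $|Y|\ge\kappa$. Also, each set $Ux$ meets at most one of the sets $Uy$ with $y\in Y$. Choose distinct points $y_{\eta,m,n}\in Y$, indexed by $\eta<\kappa$ and $m<n$ in $\N$.

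Take distinct points $s_1,s_2,\dots$ in the interior of $U$. For $m<n$, take a continuous $\psi_{m,n}\colon G\to[-1,1]$ that vanishes off $U$, with $\psi_{m,n}(s_m)=1$ and $\psi_{m,n}(s_n)=-1$. For $c\in\ell_\infty(\kappa)$ put
\[
f_c(x)=\sum_{\eta<\kappa}\ \sum_{m<n}c_\eta\,\psi_{m,n}(xy_{\eta,m,n}^{-1}).
\]
Near each point at most one term is non-zero, so $f_c\in\CB(G)$ and $\|f_c\|\le\|c\|$.

Let $\phi\in\luc(G)$ and $\varepsilon>0$. The sequence $(s_n)$ has a cluster point, so every neighbourhood of $e$ contains some $s_ms_n^{-1}$ with $m<n$. Hence there are $m<n$ such that $|\phi(s_my)-\phi(s_ny)|<\varepsilon$ for all $y\in G$. Taking $y=y_{\eta,m,n}$, we get
\[
2|c_\eta|=|f_c(s_my)-f_c(s_ny)|\le2\|f_c-\phi\|+\varepsilon.
\]
Thus $c\mapsto f_c+\luc(G)$ is a linear isometry.
\end{proof}

\end{document}
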